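\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}
\title[Cusp excursions without a group]{Cusp excursions and metric diophantine approximation without a group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the depths of the successive excursions of a generic geodesic into an arbitrary packing of horoballs are independent and identically distributed, up to a small error and a rearrangement close to the identity. No group is assumed to preserve the packing. It follows that the laws of Borel--Bernstein, Galambos, Erd\H{o}s--Philipp and Diamond--Vaaler for continued fractions hold on every recurrent hyperbolic surface with a cusp, whether its area is finite or infinite. They also hold for approximation by any set of fractions, and for best approximation by any sequence that is dense in an interval.
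\end{abstract}

\subjclass{11K60, 11J83, 30F35, 37D40, 60F15}
\keywords{Horoball packings, Fuchsian groups, cusp excursions, metric diophantine approximation, strong approximation}
\maketitle

\section{Introduction}

Many of the metric laws for continued fractions describe how deeply a generic geodesic on the modular surface enters the cusp. In that form they make sense on other surfaces, and much work has gone into proving them there. Khinchin's theorem was extended by Patterson \cite{patterson} and Sullivan \cite{sullivan}, and later to very general groups by Fishman, Simmons and Urba\'nski \cite{fsu}. Haas \cite{haas1} extended the Doeblin--Lenstra law of \cite{bjw}, and found that the depths have the same distribution on all finite area surfaces. In \cite{haas2} he showed that the rate of the excursions depends on the area, and that the surface again plays no role in the logarithm law and the averages obtained when the excursions are simply numbered $1,2,3,\ldots$.

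The finer laws of Galambos \cite{galambos}, Philipp \cite{philipp} and Diamond and Vaaler \cite{dv} concern the largest partial quotients. Versions of the first two for finitely generated, essentially free Fuchsian groups are due to Jaerisch, Kesseb\"ohmer and Stratmann \cite{jks}, and a version of the third for Fuchsian lattices is due to Gadre \cite{gadre}. A Poisson law for finite volume hyperbolic manifolds is proved by Dolgopyat, Fayad and Liu \cite{dfl}. These proofs rest on a Markov coding or on exponential mixing of the geodesic flow.

In this paper we show that none of these laws depends on the dynamics. They follow from the disjointness of the horoballs alone, through a single theorem that replaces the sequence of depths by an independent sequence. We begin with that theorem and then describe its consequences.

\subsection{Separated systems of balls}
Let $(Z,\rho)$ be a metric space whose closed balls are compact, and let $\mu$ be a Borel measure that is positive and finite on every open ball $B(z,r)$. We assume throughout that there are $K,\alpha>0$ for which
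\begin{align}
\mu(B(z,2r))&\le K\mu(B(z,r)) &&(r>0),\label{doubling}\\
\mu\{x\,:\,|\rho(x,z)-s|\le tr\}&\le Kt^{\alpha}\mu(B(z,r)) &&(0\le s\le r,\ \ 0<r,t\le1).\label{shell}
\end{align}
The main example is Lebesgue measure on $\RR^d$. Others are Haar measure on a Carnot group with a homogeneous metric and the natural measure on the middle third Cantor set.

A countable family of balls $B_i=B(\xi_i,r_i)$ with $0<r_i\le1$ is a \emph{separated system} if, for some $\kappa>0$,
\begin{equation}\label{sep}
\rho(\xi_i,\xi_j)\ge\kappa\min\{r_i,r_j\}\qquad(i\ne j).
\end{equation}
Nothing is assumed about how many balls there are of each size, or about where they lie. For $x\in B_i$ put
\[
u_i(x)=\frac{\mu(B(\xi_i,\rho(x,\xi_i)))}{\mu(B_i)}.
\]
In $\RR^d$ this is $(|x-\xi_i|/r_i)^d$. Let $\Lambda$ be the set of points lying in infinitely many $B_i$. Given $x\in\Lambda$, list the balls containing $x$ in order of decreasing radius, with ties broken by index. The values $u_i(x)$, taken in this order, are the \emph{approximation constants} $\theta_1(x),\theta_2(x),\ldots$.

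\begin{thm}\label{main}
For every separated system there is a probability space carrying a random point $X\in Z$, whose law is equivalent to $\mu$, and a sequence $U_1,U_2,\ldots$ of independent variables uniform on $(0,1)$, with the following property. Almost surely on the event $X\in\Lambda$, there is a permutation $\beta$ of $\NN$ such that
\begin{equation}\label{match}
\frac{\beta(n)}{n}=1+O(n^{-1/30})\qquad\text{and}\qquad
\frac{\theta_n(X)}{U_{\beta(n)}}=1+O(n^{-1/30}).
\end{equation}
\end{thm}

The implied constants are random, and we have not tried to optimize the exponent. The error in $\theta_n$ is relative, so the theorem controls the very best approximations as well as the typical ones.

\begin{cor}\label{laws}
Let $f:(0,1]\to[0,\infty)$ be nonincreasing and integrable, and let $\varphi:\NN\to[0,1]$ be nonincreasing. Statements {\rm(i)--(iv)} hold for $\mu$-almost all $x\in\Lambda$.
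\begin{itemize}
\item[{\rm(i)}] $\frac1N\sum_{n\le N}f(\theta_n)\to\int_0^1f$. Thus $\theta_n$ is uniformly distributed, and the averages of $\theta_n$ and $\log\theta_n$ are $1/2$ and $-1$.
\item[{\rm(ii)}] $\#\{n\le N:\theta_n<\varphi(n)\}$ is bounded if $\sum\varphi(n)<\infty$, and is asymptotic to $\sum_{n\le N}\varphi(n)$ otherwise. Thus $\limsup(-\log\theta_n)/\log n=1$.
\item[{\rm(iii)}] $\displaystyle\limsup_{N\to\infty}\frac{N}{\log\log N}\min_{n\le N}\theta_n=1.$
\item[{\rm(iv)}] $\displaystyle\lim_{N\to\infty}\frac{1}{N\log N}\Big(\sum_{n\le N}\frac1{\theta_n}-\max_{n\le N}\frac1{\theta_n}\Big)=1.$
\item[{\rm(v)}] Under any probability measure $\nu$ on $\Lambda$ that is absolutely continuous with respect to $\mu$, the points $(n/N,N\theta_n)$ converge in law, as $N\to\infty$, to a Poisson process of unit intensity on $[0,\infty)^2$. Thus $\nu\{N\min_{n\le N}\theta_n>t\}\to e^{-t}$.
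\end{itemize}
\end{cor}

The permutation cannot be omitted. For the intervals of radius $2^{-k}$ about the odd multiples of $2^{-k}$, one has $\theta_{n+1}=|2\theta_n-1|$. Nor can (\ref{sep}) be dropped: if each of these intervals is repeated $k!$ times, then (i) fails.

The method also gives a complete form of Khinchin's theorem, in which the accuracy is prescribed ball by ball and no monotonicity is needed.

\begin{thm}\label{khinchin}
Let $\varphi_i\in[0,1]$ be arbitrary. For $\mu$-almost all $x$, there are infinitely many $i$ with $x\in B_i$ and $u_i(x)<\varphi_i$ if and only if
$\sum_{i\,:\,x\in B_i}\varphi_i=\infty.$
\end{thm}

Some earlier results also dispense with the group. Cassels' lemma \cite{cassels} says that shrinking all the balls by a constant factor changes $\Lambda$ by a null set; see \cite{bdgw} for generalizations. Sullivan \cite{sullivan} saw that disjointness yields a weak form of independence, and our second moment estimate grows out of his idea. His divergence theorem, like those of the theory of ubiquity \cite{bdv}, also uses information about the supply of balls of each size. Geodesics of bounded depth in an arbitrary packing were studied by McMullen \cite{mcmullen} and by Mayeda and Merrill \cite{mm}.

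\subsection{Excursions into a packing}
A \emph{packing} is any family of disjoint open horoballs in $\HH^{d+1}$. Let $\mathcal E$ be the set of unit tangent vectors $\mathbf v$ whose forward geodesic enters infinitely many of them. For $\mathbf v\in\mathcal E$, let $H_n$ be the greatest distance from the bounding horosphere that is reached during the $n^{th}$ excursion.

\begin{thm}\label{geodesic}
For any packing, the numbers $\theta_n=e^{-dH_n}$ satisfy {\rm(i)--(v)} of Corollary \ref{laws}, with $\mathcal E$ and Liouville measure in place of $\Lambda$ and $\mu$. In particular, for almost all $\mathbf v\in\mathcal E$,
\[
\limsup_{n\to\infty}\frac{H_n}{\log n}=\frac1d,\qquad
\liminf_{N\to\infty}\Big(d\max_{n\le N}H_n-\log N+\log\log\log N\Big)=0,
\]
and when $d=1$ the average length of an excursion is $\pi$.
\end{thm}

The theorem applies to the lifts of an embedded cusp neighborhood in any hyperbolic orbifold. If the geodesic flow is ergodic, as it is on every recurrent surface, then $\mathcal E$ has full measure. The volume may be infinite and the group infinitely generated. In that case (i) can also be obtained from Hopf's ratio ergodic theorem, but we know of no earlier proof of (ii)--(v).

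\subsection{Approximation by fractions and by sequences}
Let $\Gamma$ be a zonal Fuchsian group, so that the stabilizer of infinity is generated by $z\mapsto z+1$. The $\Gamma$-rationals $\QQ(\Gamma)$ are the finite points $p/q$ of the orbit of infinity, where $(p,q)$ is the first column of a matrix in $\Gamma$ and $q>0$.

\begin{cor}\label{fractions}
Let $S$ be any subset of $\QQ(\Gamma)$, and let $\Lambda$ be the set of real $x$ for which $|x-p/q|<1/q^2$ has infinitely many solutions $p_n/q_n\in S$, ordered by denominator. Then Theorem \ref{main} and Corollary \ref{laws} hold for $\theta_n=q_n|q_nx-p_n|$. If $S=\QQ(\Gamma)$ and the geodesic flow on $\HH^2/\Gamma$ is ergodic, then $\Lambda$ has full measure.
\end{cor}

For a lattice and $S=\QQ(\Gamma)$ these fractions are the $\Gamma$-n-convergents of \cite{haas2}. For the modular group, $S$ may be cut out by any arithmetic condition on $p$ and $q$.

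Finally we give up fractions altogether. Let $\xi_1,\xi_2,\ldots$ be distinct points of the unit ball of $\RR^d$, and for $i\ge2$ set $r_i=\frac12\min_{j<i}|\xi_i-\xi_j|$. Call $\xi_i$ a \emph{close approximation} to $x$ if $|x-\xi_i|<r_i$. The quotient
\begin{equation}\label{quotient}
\frac{\min_{j<i}|x-\xi_j|}{|x-\xi_i|}
\end{equation}
measures how much $\xi_i$ improves on its predecessors. It exceeds $1$ at every close approximation, and if it exceeds $3$ then the approximation is close. Let $a_n(x)$ be its value at the $n^{th}$ close approximation. These numbers behave like the partial quotients of a continued fraction.

\begin{thm}\label{sequences}
Let $\psi$ be positive and nondecreasing. For almost all $x$ with infinitely many close approximations, $a_n>\psi(n)$ infinitely often if and only if $\sum\psi(n)^{-d}=\infty$, and
\[
\liminf_{N\to\infty}\frac{\log\log N}{N}\max_{n\le N}a_n^d
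=\lim_{N\to\infty}\frac{\sum_{n\le N}a_n^d-\max_{n\le N}a_n^d}{N\log N}=2^d.
\]
If $d=1$ and the sequence is dense in $(-1,1)$, then almost every $x\in(-1,1)$ has infinitely many close approximations.
\end{thm}

\subsection{The plan of the paper}
In Section \ref{counting} we show that the expected number of excursions of a given depth, counted up to any stopping time, is what it should be up to a bounded error. This takes the place of the ergodic theorem and proves Theorem \ref{khinchin}. In Section \ref{depths} we cut the sequence of excursions into blocks, couple the deep ones with independent variables, and match the rest by rank. The use of blocks and gaps is classical, and the coupling of one block at a time follows Serfling \cite{serfling} and Berkes and Philipp \cite{bp}. Section \ref{applications} contains the applications.

\section{Counting Excursions}\label{counting}

\subsection{Cubes and levels}
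We use the dyadic cubes of Christ \cite[Theorem 11]{christ}. Because of (\ref{doubling}) there are constants $0<\delta<1$ and $c_1,C_1,C_2,\eta>0$, and for each $k\ge0$ a family $\D_k$ of disjoint open sets, the \emph{cubes of level $k$}, with these properties.
\begin{itemize}
\item $\D_k$ covers $Z$ up to a null set, and each cube of $\D_{k+1}$ lies in a cube of $\D_k$.
\item Each $Q\in\D_k$ has diameter at most $C_1\delta^k$ and contains a ball of radius $c_1\delta^k$.
\item For $Q\in\D_k$ and $t>0$,
\begin{equation}\label{boundary}
\mu\{x\in Q:\rho(x,Z\setminus Q)\le t\delta^k\}\le C_2t^\eta\mu(Q).
\end{equation}
\end{itemize}
In $\RR^d$ the usual dyadic cubes will do.

The \emph{level} of $B_i$ is the integer $k_i\ge1$ with $\delta^{k_i}<r_i\le\delta^{k_i-1}$. Write $\lambda B_i=B(\xi_i,\lambda r_i)$, where $\lambda=2+C_1$. Constants implied by $\ll$ and $O$ depend only on $\kappa$ and the constants above, except in almost sure asymptotic statements, where they may be random.

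By (\ref{doubling}), a ball of radius $O(\delta^k)$ contains only $O(1)$ points at mutual distance at least $\kappa\delta^k$. Hence each point lies in $O(1)$ of the balls $\lambda B_i$ of any one level. Likewise a bounded set meets only finitely many of them, so the ordering used to define $\theta_n$ makes sense.

\begin{lemma}\label{straddle}
Let $Q\in\D_k$ and $l>k$. The sum of $\mu(B_i)$ over the balls of level $l$ for which $\lambda B_i$ meets both $Q$ and $Z\setminus Q$ is $\ll\delta^{\eta(l-k)}\mu(Q)$.
\end{lemma}

\begin{proof}
A point $x$ of such a ball is within $2\lambda\delta^{l-1}$ of both $Q$ and its complement. So whichever cube $Q'\in\D_k$ contains $x$, we have $\rho(x,Z\setminus Q')\le2\lambda\delta^{l-1}$. The cubes $Q'$ that occur lie within $O(\delta^k)$ of $Q$ and have total measure $\ll\mu(Q)$. Sum (\ref{boundary}) over them and use the bounded overlap of the balls.
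\end{proof}

By (\ref{shell}), the function $s\mapsto\mu(B(\xi_i,s))$ is continuous on $[0,r_i]$. Therefore $u_i$ is uniformly distributed on $B_i$, and for $0<t\le1$ the set
\[
D_i(t)=\{x\in B_i:u_i(x)<t\}
\]
is a ball $B(\xi_i,s_i(t))$ with $s_i(t)\le r_i$ and measure $t\mu(B_i)$.

\subsection{A comparison principle}
Fix $Q_0\in\D_0$ and let $X$ be distributed according to $\mu$, restricted to $Q_0$ and normalized. Let $\F_k$ be the $\sigma$-algebra generated by the cube of level $k$ containing $X$. Up to null sets, $\F_\infty$ is generated by $X$. Stopping times refer to this filtration and may be infinite. Functions on $Z$ are evaluated at $X$.

\begin{prop}\label{compare}
Suppose $g_i,h_i\ge0$ vanish outside $\lambda B_i$ and
$\int g_i\,d\mu\le\int h_i\,d\mu\le t\mu(B_i)$ for every $i$. If $\sigma\le\tau$ are stopping times, then on $\{\sigma<\infty\}$
\[
\E\Big[\sum_{\sigma<k_i\le\tau}g_i\,\Big|\,\F_\sigma\Big]\le
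\E\Big[\sum_{\sigma<k_i\le\tau}h_i\,\Big|\,\F_\sigma\Big]+O(t).
\]
\end{prop}

\begin{proof}
After multiplying each $h_i$ by a number in $[0,1]$, we may suppose that $f_i=g_i-h_i$ has integral zero. Also $\int|f_i|\,d\mu\le2t\mu(B_i)$. Fix $N$, and for $k\le N$ let
\[
R_k=\E\Big[\sum_{k<k_i\le N}f_i\,\Big|\,\F_k\Big].
\]
For $Q\in\D_k$ the integral of $f_i$ over $Q$ is zero unless $\lambda B_i$ meets both $Q$ and its complement. Summing Lemma \ref{straddle} over $l>k$ gives $|R_k|\ll t$, uniformly in $k$ and $N$. With $\sigma'=\min\{\sigma,N\}$ and $\tau'=\min\{\tau,N\}$ we obtain
\[
\E\Big[\sum_{\sigma'<k_i\le\tau'}f_i\,\Big|\,\F_{\sigma'}\Big]=R_{\sigma'}-\E[R_{\tau'}\mid\F_{\sigma'}]=O(t).
\]
On each event $\{\sigma=k\}$ let $N\to\infty$, and apply monotone convergence to the sums of the $g_i$ and of the $h_i$.
\end{proof}

\subsection{Proof of Theorem \ref{khinchin}}
The argument is modeled on L\'evy's conditional Borel--Cantelli lemma. Discard the balls with $\varphi_i=0$.

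Every ball $B(\xi_i,s)$ with $0<s\le r_i$ contains a cube $P_i$ of comparable measure, whose level $l_i\ge k_i$ satisfies $s\ll\delta^{l_i}$. Indeed, take the least $l_i\ge k_i$ with $C_1\delta^{l_i}\le s/2$, and a cube of that level meeting $B(\xi_i,s/2)$. For a large constant $C$, consider either of the choices
\begin{align*}
g_i&=\one_{D_i(\varphi_i)}, & h_i&=C\varphi_i\one_{P_i}, & s&=r_i;\\
g_i&=\varphi_i\one_{B_i}, & h_i&=C\one_{P_i}, & s&=s_i(\varphi_i).
\end{align*}
In both cases Proposition \ref{compare} applies with $t=C$.

Given $m$, let $\tau$ be the first $k$ with $\sum_{l_i\le k}h_i>m$. This is a stopping time. If $X\in P_i$ and $k_i\le k\le l_i$, then $\rho(X,\xi_i)\ll\delta^k$ and $r_i>\delta^k$. By (\ref{sep}) there are $O(1)$ such $i$ for each $k$. It follows that $\sum_{k_i\le\tau}h_i\le m+O(1)$, and the proposition shows that $\sum_{k_i\le\tau}g_i$ is almost surely finite. On the event $\sum h_i\le m$ we have $\tau=\infty$. Since $m$ is arbitrary, $\sum h_i<\infty$ implies $\sum g_i<\infty$ almost surely. The two choices give the two implications of the theorem on $Q_0$, and $Q_0$ is arbitrary.\qed

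\subsection{Blocks}
The level is a poor clock, since long runs of levels may contain no ball near $X$. We measure time instead by the expected number of balls containing $X$. Let
\[
A_k=\E[\,\#\{i:k_i=k,\ X\in B_i\}\mid\F_{k-1}]\ll1.
\]
Given a stopping time $\sigma$ and a number $m\ge1$, define on $\{\sigma<\infty\}$
\[
\tau=\inf\{k>\sigma:A_{\sigma+1}+\cdots+A_k\ge m\},\qquad
\omega=\Prob(\tau=\infty\mid\F_\sigma).
\]
The \emph{block of mass $m$} starting at $\sigma$ is the set of $i$ with $\sigma<k_i\le\tau$. For an interval $I\subset[0,1)$, let $Y(I)$ count the $i$ in the block with $X\in B_i$ and $u_i(X)\in I$. Write $Y(t)=Y([0,t))$. Since $\{\sigma<k\le\tau\}\in\F_{k-1}$,
\begin{equation}\label{mass}
\E[Y(1)\mid\F_\sigma]=\E\Big[\sum_{\sigma<k\le\tau}A_k\,\Big|\,\F_\sigma\Big]=m+O(1+m\omega).
\end{equation}
The sum of the $A_k$ here never exceeds $m+O(1)$.

\begin{lemma}\label{moments}
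The following hold on $\{\sigma<\infty\}$.
\begin{itemize}
\item[{\rm(a)}] If $E_i\subset\lambda B_i$ and $\mu(E_i)\le t\mu(B_i)$ for all $i$, then the number of $i$ in the block with $X\in E_i$ has conditional expectation $\ll tm$ given $\F_\sigma$.
\item[{\rm(b)}] $\E[Y(I)\mid\F_\sigma]=|I|\,(m+O(1+m\omega))$.
\item[{\rm(c)}] $\E[Y(t)(Y(t)-1)\mid\F_\sigma]\ll(tm)^2$ for $0<t\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), compare $\one_{E_i}$ with $t\one_{B_i}$ by Proposition \ref{compare} and use (\ref{mass}). For (b), compare the indicator of $\{x\in B_i:u_i(x)\in I\}$ with $|I|\one_{B_i}$ in both directions.

For (c), write $D_i=D_i(t)$ and $s_i=s_i(t)$. By (\ref{doubling}) there is a constant $t_0>0$ such that $s_i\le\kappa\delta r_i/2$ for all $i$ whenever $t\le t_0$. Suppose first that $t\le t_0$, and let $l_i$ be the largest integer with $\delta^{l_i}\ge2s_i/\kappa$. Then $l_i\ge k_i$ and $\delta^{l_i}\ll s_i$. If $j\ne i$, $r_j\le r_i$ and $D_j$ meets $D_i$, then
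\[
\kappa r_j\le s_i+s_j\le s_i+\kappa r_j/2.
\]
So $r_j\le2s_i/\kappa\le\delta^{l_i}$, and therefore $k_j>l_i$.

Let $D_i^*$ be the union of the cubes of level $l_i$ that meet $D_i$. It lies in $\lambda B_i$ and has measure $\ll t\mu(B_i)$. The event $W_i=\{\sigma<k_i\le\tau,\ X\in D_i^*\}$ belongs to $\F_{l_i}$, and almost surely
\begin{equation}\label{pairs}
Y(t)(Y(t)-1)\le2\sum_i\one_{W_i}\sum_{l_i<k_j\le\tau}\one_{D_j}.
\end{equation}
Apply Proposition \ref{compare} with the stopping times $l_i$ and $\max\{l_i,\tau\}$. On $W_i$, the conditional expectation of the inner sum given $\F_{l_i}$ is at most
\[
t\,\E\Big[\sum_{l_i<k\le\tau}A_k\,\Big|\,\F_{l_i}\Big]+O(t)\ll tm.
\]
By (a) we also have $\sum_i\Prob(W_i\mid\F_\sigma)\ll tm$. This proves (c) for $t\le t_0$.

For $t>t_0$ it is enough to treat $t=1$. Pairs of balls of equal level contribute $O(Y(1))$, which has conditional expectation $\ll m$. The other pairs are bounded by the right side of (\ref{pairs}) with $l_i=k_i$, and the same estimate applies.
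\end{proof}

\section{The Sequence of Depths}\label{depths}

\subsection{Windows}
We divide the levels into consecutive \emph{windows}, numbered $w=2,3,\ldots$. The parameters of window $w$ are
\[
m=w^{11},\qquad J=w^{18},\qquad T=mJ=w^{29},\qquad\varepsilon=w^{-21}.
\]
The window consists of $J$ blocks of mass $m$, each followed by a gap of $w$ levels. More precisely, number all the blocks $b=1,2,\ldots$ and put $\sigma_1=0$. If block $b$ belongs to window $w$, it starts at $\sigma_b$ and ends at $\tau_b$, and $\sigma_{b+1}=\tau_b+w$. Write $Y_b$ and $\omega_b$ for the quantities attached to it. Let $G_b(t)$ count the $i$ with $\tau_b<k_i\le\sigma_{b+1}$ and $X\in D_i(t)$. When $\sigma_b=\infty$, put $\tau_b=\infty$ and $Y_b=G_b=\omega_b=0$.

Proposition \ref{compare} gives
\begin{equation}\label{gap}
\E\,G_b(t)\ll tw.
\end{equation}
The events $\{\sigma_b<\infty=\tau_b\}$ are disjoint, so
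\begin{equation}\label{omega}
\sum_b\E\,\omega_b\le1.
\end{equation}
By (\ref{mass}) each $Y_b(1)$ is almost surely finite. Consequently all the $\tau_b$ are almost surely finite on $\{X\in\Lambda\}$.

For each $w$ choose a \emph{grid} of $O(w^2)$ points in $[w^{-31},1]$ that includes $w^{-31}$, $\varepsilon$ and $1$, and in which consecutive points have ratio at most $1+1/w$. It cuts $[0,1)$ into half-open \emph{cells}.

The purpose of the gap is to make the outcome of a block almost known before the next block starts.

\begin{lemma}\label{resolve}
For $b$ in window $w$ and $0<t\le1$ there is an integer valued, $\F_{\sigma_{b+1}}$-measurable variable $\widehat Y_b(t)$ with
$\E|Y_b(t)-\widehat Y_b(t)|\ll m\delta^{\alpha w}$.
\end{lemma}

\begin{proof}
Mark a point in each cube. If $\tau_b<\infty$, let $X_b$ be the marked point of the cube of level $\sigma_{b+1}$ containing $X$. Otherwise let $X_b=X$. Let $\widehat Y_b(t)$ count the $i$ in the block with $X_b\in D_i(t)$.

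For $i$ in the block, $\rho(X,X_b)\le C_1\delta^wr_i$. So if exactly one of $X$ and $X_b$ lies in $D_i(t)$, then
\[
|\rho(X,\xi_i)-s_i(t)|\le C_1\delta^wr_i.
\]
This inequality defines a subset of $\lambda B_i$, which has measure $\ll\delta^{\alpha w}\mu(B_i)$ by (\ref{shell}). Now use Lemma \ref{moments}(a).
\end{proof}

Let $N_w(t)=\sum_b(Y_b(t)+G_b(t))$, summed over the blocks of window $w$. This is the number of approximation constants less than $t$ that arise in the window.

\subsection{Excursions of moderate depth}

\begin{prop}\label{bulk}
Almost surely on $\{X\in\Lambda\}$, uniformly over the grid points $t\ge\varepsilon$,
\begin{equation}\label{count}
N_w(t)=tT(1+O(w^{-2}))\qquad(w\to\infty).
\end{equation}
\end{prop}

\begin{proof}
Fix $w$ and $t$, suppress $t$ from the notation, and put $\widetilde Y_b=\E[Y_b\mid\F_{\sigma_{b+1}}]$. Then
\[
N_w=\sum_b\E[Y_b\mid\F_{\sigma_b}]+\sum_b\big(\widetilde Y_b-\E[Y_b\mid\F_{\sigma_b}]\big)+\sum_b(Y_b-\widetilde Y_b)+\sum_bG_b.
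\]
On $\{X\in\Lambda\}$, Lemma \ref{moments}(b) shows that the first sum is
\[
tT\Big(1+O\Big(\frac1m+\frac1J\sum_b\omega_b\Big)\Big).
\]
By (\ref{omega}) the sum of all the $\omega_b$ is almost surely finite, so this has the form (\ref{count}).

The terms of the second sum are martingale differences. By Lemma \ref{moments} its second moment is
\[
\ll J(tm+t^2m^2)=(tT)^2\Big(\frac1{tT}+\frac1J\Big)\ll(tT)^2w^{-8}.
\]
Since $\E|Y_b-\widetilde Y_b|\le2\E|Y_b-\widehat Y_b|$, the third sum has $L^1$ norm $\ll T\delta^{\alpha w}$. By (\ref{gap}) the fourth has mean $\ll Jtw=tTw^{-10}$. Thus the probability that one of the last three sums exceeds $tTw^{-2}$ in absolute value is $O(w^{-4})$. Sum over the $O(w^2)$ grid points and apply the Borel--Cantelli lemma.
\end{proof}

\subsection{Deep excursions}
We now construct the $U_n$. Divide their indices into consecutive strings, one of length $m$ for each block of mass $m$. Window $w$ then corresponds to $T$ consecutive variables. Let $N'_w(t)$ be the number of these that are less than $t$.

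\begin{prop}\label{deep}
On an extension of the probability space there are independent uniform variables $U_n$ such that, almost surely on $\{X\in\Lambda\}$, we have $N_w(t)=N'_w(t)$ for all large $w$ and all grid points $t\le\varepsilon$.
\end{prop}

\begin{proof}
Let $V_b$ be the vector of the counts $Y_b(I)$, where $I$ runs over the cells in $[0,\varepsilon)$. Define $\widehat V_b$ in the same way from the differences of the $\widehat Y_b(t)$. Let $\mathcal L$ be the law of the corresponding vector of counts for $m$ independent uniform variables.

We first compare $\mathcal L$ with the law of $V_b$ given $\F_{\sigma_b}$, on $\{\sigma_b<\infty\}$. All probabilities in this paragraph are conditional. The probability that $V_b$ consists of a single point in the cell $I$ is
\[
\E\,Y_b(I)-\E\big[Y_b(I)\one_{\{Y_b(\varepsilon)\ge2\}}\big].
\]
The first term is $|I|(m+O(1+m\omega_b))$. The sum over $I$ of the second terms, and also the probability that $Y_b(\varepsilon)\ge2$, are at most $\E[Y_b(\varepsilon)(Y_b(\varepsilon)-1)]\ll(\varepsilon m)^2$. The same statements hold for $\mathcal L$, with first term $|I|m$. So the total variation distance between the two laws is
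\begin{equation}\label{tv}
\ll\varepsilon+\varepsilon m\omega_b+(\varepsilon m)^2.
\end{equation}
Replacing $V_b$ by $\widehat V_b$ increases this by at most the probability that they differ.

Take independent uniform variables $\zeta_1,\zeta_2,\ldots$, independent of $X$. Given $\F_{\sigma_b}$ and the value of $\widehat V_b$, use $\zeta_b$ to choose a vector $V'_b$ according to a maximal coupling of the conditional law of $\widehat V_b$ with $\mathcal L$. Use $\zeta_b$ also to choose the $b^{th}$ string, from the law of $m$ independent uniform variables conditioned to have the counts $V'_b$. If $\sigma_b=\infty$, choose the string uniformly from $\zeta_b$ alone.

Let $\mathcal G_b$ be generated by $\F_{\sigma_b}$ and $\zeta_1,\ldots,\zeta_{b-1}$. Given $\mathcal G_b$, the $b^{th}$ string is uniform on $(0,1)^m$. It is $\mathcal G_{b+1}$-measurable, because $\widehat V_b$ is $\F_{\sigma_{b+1}}$-measurable. Hence the $U_n$ are independent and uniform.

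By (\ref{tv}), (\ref{omega}) and Lemma \ref{resolve}, the probability that some block of window $w$ has $\sigma_b<\infty$ and $V_b\ne V'_b$ is
\[
\ll J\varepsilon+\varepsilon m+J(\varepsilon m)^2+w^2T\delta^{\alpha w}\ll w^{-2}.
\]
By (\ref{gap}), the probability that some $G_b(\varepsilon)$ in the window is nonzero is $\ll J\varepsilon w=w^{-2}$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Chebyshev's inequality and the Borel--Cantelli lemma show that $N'_w$ also satisfies (\ref{count}). Since $Tw^{-31}=w^{-2}$, we have $N'_w(w^{-31})=0$ for large $w$, almost surely. Fix a sample point with $X\in\Lambda$ at which these statements and Propositions \ref{bulk} and \ref{deep} hold, and at which every $\theta_n$ lies in $(0,1)$.

Each window provides two lists, one of $\theta$'s and one of $U$'s. We first make their lengths equal. By (\ref{count}),
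\[
\Delta_w=\sum_{v\le w}\big(N_v(1)-N'_v(1)\big)=O(w^{28}).
\]
Take $w_0$ large. For each $w\ge w_0$, move the $|\Delta_w|$ largest original entries of one list of window $w$ into the corresponding list of window $w+1$. Use the list of $\theta$'s if $\Delta_w>0$ and the list of $U$'s if $\Delta_w<0$. By (\ref{count}) the entries that are moved exceed $1/2$. Afterwards the two lists of each window $w>w_0$ have the same length. The windows $w\le w_0$, taken together, contain equally many $\theta$'s and $U$'s, and we match these arbitrarily.

In each window $w>w_0$, match the two lists in increasing order. The lists have the same number of entries in each cell below $\varepsilon$, and the lowest cell is empty. So an entry below $\varepsilon$ is matched within its own cell, and its ratio to its partner is $1+O(1/w)$.

For every real $t\in[\varepsilon,1]$, each list has $tT(1+O(1/w))$ entries below $t$. This follows from (\ref{count}) at the neighboring grid points, since only $O(T/w)$ entries were moved and they all exceed $1/2$. Consequently an entry of rank $j$ that is at least $\varepsilon$ equals $(j/T)(1+O(1/w))$, in either list. Again its ratio to its partner is $1+O(1/w)$.

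The matching defines a permutation $\beta$. An entry matched in window $w$ came from window $w$ or $w-1$, so its index in its own sequence is $w^{30}/30+O(w^{29})$. This gives both parts of (\ref{match}).

So far $X$ has been confined to $Q_0$. To finish, choose $Q_0\in\D_0$ at random, giving each cube positive probability, and carry out the construction in the chosen cube.\qed

\subsection{Proof of Corollary \ref{laws}}
Each statement is known with $U_n$ in place of $\theta_n$. In that case (i) and (ii) are strong laws for independent variables, and (v) is the law of small numbers. Part (iii) is due to Barndorff-Nielsen \cite{bn} and (iv) to Mori \cite{mori}.

Fix a small $c>0$. By (\ref{match}), for all but finitely many $n$ both $\beta(n)/n$ and $\theta_n/U_{\beta(n)}$ lie between $(1+c)^{-1}$ and $1+c$. For large $N$ it follows that
\[
\{j\le N/(1+c)\}\subset\beta(\{1,\ldots,N\})\subset\{j\le(1+c)N\}.
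\]
The sum in (i), the reciprocal of the minimum in (iii), and the trimmed sum in (iv) are symmetric functions of $\theta_1,\ldots,\theta_N$. None of them decreases when an entry is made smaller or a new entry is added. Here we extend $f$ by zero beyond $1$. Up to $O(1)$, each therefore lies between its values for the lists
\[
\big((1+c)U_j\big)_{j\le N/(1+c)}\qquad\text{and}\qquad\big(U_j/(1+c)\big)_{j\le(1+c)N}.
\]
Letting $N\to\infty$, and then $c\to0$ along a sequence, proves (i), (iii) and (iv).

In the same way, the count in (ii) lies, up to $O(1)$, between
\begin{gather*}
\#\{j\le N/(1+c):U_j<\varphi(\lceil(1+c)j\rceil)/(1+c)\}\\
\text{and}\qquad\#\{j\le(1+c)N:U_j<(1+c)\varphi(\lceil j/(1+c)\rceil)\}.
\end{gather*}
Both of these count independent events. Since $\varphi$ is monotone, both have mean $(1+O(c))\sum_{n\le N}\varphi(n)+O(1)$. This proves (ii).

For (v), multiply the underlying probability by a density depending on $X$, so that $X$ has law $\nu$. The law of $(U_j)$ remains absolutely continuous with respect to the product measure. Its density can be approximated in $L^1$ by densities depending on finitely many coordinates, and finitely many coordinates do not affect the Poisson limit. Hence the points $(j/N,NU_j)$ still converge to the Poisson process. If $F$ is continuous with compact support in $[0,\infty)^2$, then
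\[
\sum_nF(n/N,N\theta_n)-\sum_jF(j/N,NU_j)\to0
\]
in probability. Indeed, the number of nonzero terms is bounded in probability and their indices tend to infinity, so (\ref{match}) and the uniform continuity of $F$ apply.\qed

\section{Geodesics and Diophantine Approximation}\label{applications}

\subsection{Proof of Theorem \ref{geodesic}}
Describe a unit tangent vector by the forward and backward endpoints $x$ and $y$ of its geodesic and an arc length parameter $t$. Liouville measure is equivalent to $dx\,dy\,dt$. Fix $t$ and a point $y$ that is not the base of a horoball in the packing, and use the upper half-space model with $y=\infty$.

The horoballs are then Euclidean balls of radii $r_i$, tangent to $\RR^d$ at points $\xi_i$. Disjointness gives $|\xi_i-\xi_j|^2\ge4r_ir_j$. So the shadows $B(\xi_i,r_i)$ with $r_i\le1$ form a separated system with $\kappa=2$.

The vertical geodesic ending at $x$ meets the $i^{th}$ horoball exactly when $x\in B(\xi_i,r_i)$. The chord it cuts has its Euclidean midpoint at height $r_i$. The chords are disjoint, so the excursions occur in order of decreasing radius. The horosphere at $\xi_i$ tangent to the geodesic has radius $|x-\xi_i|$. Hence the depth of the excursion is $H=\log(r_i/|x-\xi_i|)$, and $e^{-dH}=u_i(x)$.

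A horoball with $r_i>1$ that meets the geodesic below height $1$ contains the point $(x,1)$, so there is at most one. A compact arc meets only finitely many horoballs. Thus the sequence $e^{-dH_n}$ is obtained from the approximation constants of $x$ by adding or removing finitely many initial terms. This does not affect Corollary \ref{laws}; in (ii) one applies the corollary to the shifts of $\varphi$. Integrating over $y$ and $t$ gives (i)--(v), and the two displayed limits follow from (ii) and (iii).

When $d=1$ the chord has hyperbolic length $2\operatorname{arccosh}(1/u_i(x))$. By (i), the average length is
\[
\int_0^1 2\operatorname{arccosh}(1/\theta)\,d\theta=\pi.
\]
\qed

\medskip
\noindent{\bf Remark.} On a surface $M$ of finite area, a generic geodesic spends the fraction $k/\operatorname{area}(M)$ of its time in an embedded cusp neighborhood of area $k$. Dividing by $\pi$ gives the rate $k/(\pi\operatorname{area}(M))$ of \cite{haas2}. So the surface enters only when the number of an excursion is converted into arc length, and ergodicity suffices for that conversion. The same is true in every dimension.

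\subsection{Proof of Corollary \ref{fractions}}
By Shimizu's lemma \cite{shimizu}, a nonzero lower left entry of a matrix in $\Gamma$ has absolute value at least $1$. Thus $q\ge1$. If $p/q=g(\infty)$ and $p'/q'=g'(\infty)$ are distinct, the lemma applied to $g^{-1}g'$ gives $|pq'-p'q|\ge1$. Therefore
\[
\Big|\frac pq-\frac{p'}{q'}\Big|\ge\frac1{qq'}\ge\min\{q^{-2},q'^{-2}\}.
\]
The intervals $B(p/q,q^{-2})$ with $p/q\in S$ form a separated system, and on them $u(x)=q|qx-p|$.

Suppose the geodesic flow is ergodic. Then for almost all $x$, some geodesic ending at $x$ enters infinitely many of the horodiscs of radius $1/(2q^2)$ based at the $\Gamma$-rationals. The vertical geodesic ending at $x$ is asymptotic to that one, so it enters infinitely many of the horodiscs of radius $1/q^2$. When $S=\QQ(\Gamma)$, this says that $x\in\Lambda$.\qed

\subsection{Proof of Theorem \ref{sequences}}
For $2\le i<j$ we have $|\xi_i-\xi_j|\ge2r_j$, so the balls $B(\xi_i,r_i)$ form a separated system. If $x$ lies in both $B_i$ and $B_j$, then $2r_j<r_i+r_j$. Thus the close approximations occur in order of decreasing radius.

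By the triangle inequality, the numerator of (\ref{quotient}) differs from $2r_i$ by at most $|x-\xi_i|$. This justifies the remarks following (\ref{quotient}) and gives
\[
|a_n-2\theta_n^{-1/d}|\le1.
\]
In particular $\theta_n^{-1/d}\le a_n\le3\theta_n^{-1/d}$, and the first assertion follows from Corollary \ref{laws}(ii). Moreover $a_n^d=2^d/\theta_n+O(\theta_n^{-1+1/d})$. By (i), the errors for $n\le N$ have sum $O(N)$, so (iv) gives the limit of the trimmed sums. Since $\max_{n\le N}a_n^d\sim2^d/\min_{n\le N}\theta_n$, part (iii) gives the lower limit of the maxima.

Now let $d=1$ and let the sequence be dense. Fix $N$, and let $I$ be an open interval between neighboring points of $\{\xi_1,\ldots,\xi_N\}$. The first later point $\xi_i$ that falls in $I$ cuts it in two. The shorter piece has length $2r_i$, and $B_i$ covers half of it. Repeat the argument in the longer piece, and continue. By density the lengths of the longer pieces tend to zero, so $\bigcup_{i>N}B_i$ covers at least half of $I$.

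The same union covers at least half of each interval between neighboring points at every later stage. These intervals shrink to each point of $(-1,1)$ outside the sequence. By the Lebesgue density theorem, $\bigcup_{i>N}B_i$ has full measure in $(-1,1)$. Since $N$ is arbitrary, so does $\Lambda$.\qed

\end{document}
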